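\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bmu}{\overline{\mu}}
\newcommand{\ent}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Conformal dynamics with invariant measures]{Random conformal dynamics in the presence of invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deroin and Kleptsyn described the leafwise Brownian motion of a
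transversely conformal foliation that has no transversely invariant
measure. We remove this assumption, in every codimension. Apart from the
totally invariant ones, there are at most countably many ergodic harmonic
measures. From any point, almost every path either contracts a transversal
and equidistributes towards one of them, or accumulates statistically on
totally invariant measures only. Conformality can be replaced by a condition
on the signs of the Lyapunov exponents. When there is no invariant measure,
the diffusion converges exponentially fast.
\end{abstract}

\maketitle

\section{Introduction}

A long random composition of maps tends to contract, unless the maps preserve
a common measure. This principle goes back to Furstenberg~\cite{Fu} for
matrices. Ledrappier~\cite{Le} explained it by entropy, and non-linear
versions are due to Baxendale~\cite{Ba}, Crauel~\cite{Cr},
Avila--Viana~\cite{AV} and Malicet~\cite{Ma}; see~\cite{BRH} for a recent
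entropy formula. Contraction in turn produces a spectral gap, as in the works
of Le~Page~\cite{LP} and Barrientos--Malicet~\cite{BM}. In these works the
maps are drawn without regard to the point on which they act.

\medskip

For a foliation, Garnett~\cite{Ga} replaced the random maps by the holonomy
along a leafwise Brownian path, whose law changes from leaf to leaf. The main
theorem of Deroin and Kleptsyn~\cite{DK} concerns a transversely conformal
foliation of class $C^1$ \emph{without transversely invariant measure}. Such a
foliation has finitely many minimal sets, each with one harmonic measure.
Almost every path equidistributes towards one of these measures and contracts
a transversal exponentially, and the diffusion of a continuous function
converges uniformly.

\medskip

A single compact leaf puts a foliation outside the scope of that theorem, a
limitation stressed by Fenley, Feres and Parwani~\cite{FFP}. The methods
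of~\cite{DK} still describe the minimal sets without invariant measure.
Except for special classes in codimension one, they describe neither the other
harmonic measures nor the paths that avoid those minimal sets. Here we give a
description which makes no assumption on invariant measures. We also weaken
conformality, and we obtain a speed of convergence.

\subsection{Presentation of the results}

Let $\F$ be a foliation of class $C^1$ and codimension $q$, with smooth
leaves, of a closed connected manifold $M$. Let $g$ be a metric on the leaves
which is transversely H\"older (see \S\ref{ss:conv}). Some such regularity is
needed: for continuous metrics, uniqueness of the harmonic measure fails
already on the Hirsch foliation~\cite{DV}.

We write $\Delta$ for the leafwise Laplacian, $D^t=e^{t\Delta}$ for the
diffusion, and $W_x$, $\E_x$ for the law and the expectation of the Brownian
path $\gamma$ issued from $x$. A probability measure $\mu$ is \emph{harmonic}
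if it is invariant under $D^t$. Then $\bmu=\int W_x\,d\mu(x)$ is invariant
under the shifts $\sigma_t$. The measure is \emph{totally invariant} if it is
the product of the leafwise volume by a transversely invariant measure.

Let $h_t$ be the holonomy along $\gamma|_{[0,t]}$, and $Dh_t$ its derivative at
the starting point. The extreme Lyapunov exponents of an ergodic harmonic
measure are
\[
\lambda^{\pm}(\mu)=\pm\lim_{t\to\infty}\frac1t\int\log\|(Dh_t)^{\pm1}\|\,d\bmu .
\]
We call $\mu$ \emph{contracting} if $\lambda^+<0$, and a \emph{saddle} if
$\lambda^-<0\le\lambda^+$. A transversely conformal or quasiconformal
foliation has no saddle measure, since $\lambda^-=\lambda^+$. Neither has a
foliation with a transverse strictly pseudoconvex CR structure, whose
exponents are of the form $\lambda$ and $2\lambda$.

Put $m_t(\gamma)=\frac1t\int_0^t\delta_{\gamma(s)}\,ds$. For a contracting
measure $\mu$, we say that $\gamma$ is \emph{$\mu$-typical} if
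$m_t(\gamma)\to\mu$, if $\dist(\gamma(t),\supp\mu)\to0$, and if all the maps
$h_t$ are defined on one transverse ball $B$ around $\gamma(0)$, with
\[
\limsup_{t\to\infty}\frac1t\log\Lip(h_t|_B)\le\lambda^+(\mu).
\]
We say that $\gamma$ is \emph{neutral} if every limit point of $m_t(\gamma)$ is
totally invariant and $\frac1t\log\|(Dh_t)^{\pm1}\|\to0$.

\begin{theorem}[Main Theorem]\label{t:main}
Suppose that $\F$ is transversely conformal or, more generally, has no saddle
measure. Its contracting measures form an at most countable family $(\mu_j)$,
possibly empty, with the following properties.
\begin{itemize}
\item \textbf{Classification.} Every harmonic measure is a convex combination
of the $\mu_j$ and of a totally invariant measure.
\item \textbf{Contraction and distribution.} For every $x\in M$,
$W_x$-almost every path is either $\mu_j$-typical for some $j$, or neutral.
\item \textbf{Attraction.} The probability $p_j(x)$ of being $\mu_j$-typical is
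leafwise harmonic and lower semicontinuous. The open set $O_j=\{p_j>0\}$ is
the union of the leaves whose closure contains $\supp\mu_j$. The only ergodic
harmonic measure that charges $O_j$ is $\mu_j$.
\item \textbf{Diffusion.} For every $x$, each limit point of the law of
$\gamma(t)$ as $t\to\infty$ has the form $\sum_jp_j(x)\mu_j+m$, where $m$ is
totally invariant, of mass $1-\sum_jp_j(x)$.
\item \textbf{Speed.} Let $Y$ be a compact saturated set carrying no
transversely invariant measure. Only finitely many $O_j$ meet $Y$, and the
corresponding sets $\supp\mu_j$ are the minimal subsets of $Y$. On $Y$ the
$p_j$ are H\"older and have sum $1$, and there are $C,\eps>0$ such that, for
every Lipschitz function $f$,
\[
\sup_Y\Bigl|D^tf-\sum_jp_j\int f\,d\mu_j\Bigr|\le Ce^{-\eps t}\|f\|_{\Lip}.
\]
\end{itemize}
\end{theorem}

The case $Y=M$ contains the main theorem of~\cite{DK}. It also gives the exact
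range of validity of that picture. For an arbitrary $C^1$ foliation, almost
every path from every point is typical for a contracting measure if and only
if there is neither an invariant measure nor a saddle measure. (The condition
is necessary because, by the ergodic theorem, every ergodic harmonic measure
must then be contracting.)

In general $O_j\cap\supp\mu_j$ is a minimal set of the restriction of $\F$ to
$O_j$. One would like the family to be finite and the supports to be minimal
in $M$. We study this question for smooth conformal foliations with $q\ge2$.
Together with a structure theorem of Zhukova~\cite{Zh}, our results settle it
for $q\ge3$.

\begin{corollary}\label{c:three}
Let $\F$ be transversely conformal of codimension $q\ge3$, all the data being
$C^\infty$. Either $\F$ is Riemannian, and all its harmonic measures are
totally invariant; or it has finitely many ergodic harmonic measures, and
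$\mu\mapsto\supp\mu$ is a bijection from them to the minimal sets.
\end{corollary}

For $q=2$ we obtain finiteness only under the hypothesis of Theorem~\ref{t:C}
below. We do not know whether it always holds.

\subsection{Organization of the proof}

The first two steps hold for every $C^1$ foliation. In
Section~\ref{s:negative} we extend \cite[Theorem~A]{DK}, dropping both
conformality and minimality of the support. The idea of comparing the Brownian
motions of two leaves that approach each other comes from~\cite{DK}. We
realize it by a coupling, whose polynomial error also yields the speed.

\begin{main}\label{t:A}
Let $\mu$ be a contracting measure, $E$ the set of $\mu$-typical paths, and
$p(x)=W_x(E)$.
\begin{itemize}
\item \textbf{Contraction.} $p=1$ at $\mu$-almost every point.
\item \textbf{Attraction.} The function $p$ is leafwise harmonic and lower
semicontinuous. The set $O=\{p>0\}$ is the union of the leaves whose closure
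contains $\supp\mu$, and no other ergodic harmonic measure charges it.
\item \textbf{Diffusion.} $\E_x[f(\gamma(t))\mathbf 1_E]\to p(x)\int f\,d\mu$
for every $x$ and every continuous function $f$.
\end{itemize}
Moreover, there are at most countably many contracting measures.
\end{main}

The Hahn--Banach argument of~\cite{DK} produces \emph{some} invariant measure
when \emph{no} harmonic measure has a negative exponent. We need instead a
statement about each measure separately. A harmonic measure has harmonic
densities $H$ along the plaques, and its entropy in the sense of
Kaimanovich~\cite{Ka} is
\[
\ent(\mu)=\int|\nabla\log H|^2\,d\mu .
\]
It vanishes exactly when $\mu$ is totally invariant.

\begin{main}\label{t:B}
Every ergodic harmonic measure satisfies
$\ent(\mu)\le q\max(0,-\lambda^-(\mu))$. In particular, if $\lambda^-(\mu)\ge0$
then $\mu$ is totally invariant.
\end{main}

This is a foliated form of the invariance principle
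of~\cite{Le,Cr,AV,Ma}, from which we take the idea of following the mass of
small balls. For holomorphic foliations of surfaces with a negative exponent,
an exact relation between entropy, exponent and dimension is proved
in~\cite{DDK}. Theorem~\ref{t:B} and the Main Theorem are proved in
Section~\ref{s:nonneg}.

Section~\ref{s:compact} deals with compact leaves. When $q=2$, we say that a
compact leaf is \emph{of Cremer type} if its orientation preserving holonomy
group is abelian and contains a non-linearizable germ whose derivative is an
irrational rotation.

\begin{main}\label{t:C}
Let $\F$ be transversely M\"obius with $q\ge2$, or transversely conformal with
$q=2$, all the data being $C^\infty$. Let $L$ be a compact leaf, not of Cremer
type. Then either $\F$ is Riemannian on a saturated neighborhood of $L$, or $L$
has a neighborhood $V$ such that $\mu(V\setminus L)=0$ for every harmonic
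measure $\mu$.

If every minimal set that carries a transversely invariant measure is such a
leaf, then the family $(\mu_j)$ is finite, and the sets $\supp\mu_j$ are exactly
the other minimal sets.
\end{main}

A conjecture of Ghys~\cite{Gh}, as recalled in~\cite{DK}, predicts that a
non-Riemannian conformal foliation has no diffuse invariant measure. It would
leave the leaves of Cremer type as the only case not covered. For foliations
of the projective plane with an invariant curve and hyperbolic singularities,
a related concentration of harmonic currents was found by Dinh and
Sibony~\cite{DS}.

\subsection{Conventions}\label{ss:conv}

The foliation is given by a finite regular atlas of boxes $B_i\times T_i\to M$,
with coordinates $(b,z)$, each of which extends to a larger box. These maps are
$C^1$ embeddings, and their derivatives in $b$ of all orders are $C^1$. The
coefficients of $g$ and all their derivatives in $b$ are $\theta$-H\"older, for
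some $\theta\in(0,1]$. We regard the $T_i$ as disjoint balls of $\R^q$. Fix
$r_0>0$ and a Borel map $x\mapsto i(x)$ such that the coordinates
$b(x)$, $z(x)$ of $x$ in the box $i(x)$ are at distance more than $3r_0$ from
the boundaries.

We cut a path into \emph{steps} at times $0=\tau_0<\tau_1<\cdots$. Here
$\tau_{k+1}$ is the first time after $\tau_k$ which is an integer, or at which
the coordinate $b$ of the box $i(\gamma(\tau_k))$ has moved by $r_0$. At the end
of a step we change box, and we call the change of transverse coordinate an
\emph{elementary map}. There are finitely many of them. For suitable constants
$\delta_0>0$ and $\Lambda>1$, each elementary map and its inverse are defined
and $\Lambda$-Lipschitz on the $\delta_0$-ball around the point where they are
used. If $N_n$ is the number of steps in $[0,n]$, then $h_n$ is a composition of
$N_n$ elementary maps, and it sends $z(\gamma(0))$ to $z(\gamma(n))$. We check
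in the Appendix that
\begin{equation}\label{eq:moments}
\sup_x\E_xe^{aN_n}<\infty\qquad\text{for all }a\text{ and }n.
\end{equation}

There is $\eta_0>0$ with the following property. If a leafwise path $\gamma'$
stays $\eta_0$-close to $\gamma$ during $[0,t]$, it crosses the same boxes. So
$h_t$ sends the transverse coordinate of $\gamma'(0)$ to that of $\gamma'(t)$.
On a ball whose successive images stay small, the holonomies of $\gamma$ and
$\gamma'$ agree up to an elementary map at each end. For the same reason, being
typical does not depend on the way a path is cut, and it is a shift invariant
property.

We use the following facts from~\cite{Ga,Ca}. The operators $D^t$ preserve
$C^0(M)$. Harmonic measures have saturated supports and decompose into ergodic
ones. If $\mu$ is ergodic, then $\bmu$ is ergodic for each $\sigma_t$, $t>0$,
because the heat kernel is positive. In the box $i$, a harmonic measure is
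written
\[
\mu=H_i(b,z)\,\vol_g(db)\,\nu(dz),
\]
where $H_i(\cdot,z)$ is positive and harmonic. By Harnack's inequality we may
arrange that $\nu$ is a probability measure on $\bigcup T_i$, and that
$\log H_i$ and $\nabla\log H_i$ are bounded. An elementary map $h$ from $T_i$ to
$T_j$ has Jacobian $H_i/H_j$ with respect to $\nu$, so that
\begin{equation}\label{eq:jac}
C^{-1}\nu(A)\le\nu(h(A))\le C\nu(A).
\end{equation}
Finally, Green's formula in the plaques gives $\int\Delta f\,d\mu=0$ for every
bounded Borel function $f$ whose leafwise gradient is bounded and uniformly
Lipschitz along the leaves.

\section{Negative Lyapunov exponents}\label{s:negative}

\subsection{Contraction}

We pass from derivatives to balls by working with long blocks of time, as is
classical for random maps~\cite{LJ,BM}. Fix an integer $n$. If
$\Lambda^{N_n}\delta\le\delta_0$, let $A_\delta(\gamma)$ be the Lipschitz
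constant of $h_n$ on $B(z(\gamma(0)),\delta)$. Otherwise put
$A_\delta=\Lambda^{N_n}$. Then $|\log A_\delta|\le N_n\log\Lambda$. As
$\delta\to0$, we have $A_\delta\to\|Dh_n\|$, uniformly on each set
$\{N_n\le k\}$. By~\eqref{eq:moments},
\begin{equation}\label{eq:Adelta}
\E_x\log A_\delta\longrightarrow\E_x\log\|Dh_n\|\quad\text{uniformly in }x.
\end{equation}

\begin{lemma}\label{l:typical}
If $\mu$ is contracting, then $\bmu$-almost every path is $\mu$-typical.
\end{lemma}

\begin{proof}
Almost every path lies in $\supp\mu$ and equidistributes. Let
$0<\alpha<|\lambda^+|$. Choose $n$, and then $\delta$, such that
$\int\log A_\delta\,d\bmu<-\alpha n$. By Birkhoff's theorem, almost surely
\begin{gather*}
\Pi_m:=\prod_{k<m}A_\delta(\sigma_{kn}\gamma)=O(e^{-\alpha nm}),\\
r_m:=\min\bigl(\delta,\delta_0\Lambda^{-N_n(\sigma_{mn}\gamma)}\bigr)=e^{o(m)}.
\end{gather*}
Take $r>0$ with $r\Pi_m\le r_m$ for all $m$. By induction, $h_{mn}$ is defined
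and $\Pi_m$-Lipschitz on $B=B(z(\gamma(0)),r)$. Intermediate times cost a factor
$\Lambda^{o(m)}$, so $\limsup\frac1t\log\Lip(h_t|_B)\le-\alpha$.

The same ball works for any other $\alpha'<|\lambda^+|$, with its own $n'$,
$\delta'$ and $r'_m$. Indeed, the diameter of $h_{mn'}(B)$ decays
exponentially, so it is eventually less than $r'_m$. From then on, each block
multiplies the Lipschitz constant by at most $A_{\delta'}$.
\end{proof}

\subsection{Coupling the Brownian motions of nearby leaves}

The next lemma is proved in the Appendix. Its point is that the distance at
time $1$ is controlled by the initial \emph{transverse} distance alone.

\begin{lemma}\label{l:coupling}
There are $\beta\in(0,1)$, $C>0$, and couplings $(\gamma,\gamma')$ of $W_x$ and
$W_y$ on $[0,1]$, Borel in $(x,y)$, with the following property. Suppose that
$d=\dist(x,y)$ is small enough, and let $\delta\le Cd$ be the distance between
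the transverse coordinates of $x$ and $y$ in the box $i(x)$. Then, with
probability at least $1-Cd^\beta$,
\[
\sup_{s\le1}\dist(\gamma(s),\gamma'(s))\le d^\beta
\quad\text{and}\quad\dist(\gamma(1),\gamma'(1))\le\delta^\beta .
\]
\end{lemma}

Using these couplings on the successive intervals $[n,n+1]$, we couple $W_x$ and
$W_y$ for all times. We say that the coupling \emph{succeeds} on an interval if
the two inequalities hold there.

\begin{proposition}\label{p:similar}
In the setting of Theorem~\ref{t:A}, let $x\in M$ and $\eps>0$. If $y$ is close
enough to $x$, then with probability at least $p(x)-\eps$ the coupled paths are
both $\mu$-typical and $\dist(\gamma(t),\gamma'(t))\to0$.
\end{proposition}

\begin{proof}
Choose $r,K,\alpha>0$ such that, with probability at least $p(x)-\eps/2$, the
path $\gamma$ is typical and, for all $t$,
\begin{equation}\label{eq:good}
h_t\text{ is defined and }Ke^{-\alpha t}\text{-Lipschitz on }B(z(x),r).
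\end{equation}
Let $d=\dist(x,y)$ and $\delta_n=CKde^{-\alpha n}$. Let $S_n$ be the event that
\eqref{eq:good} holds for $t\le n$ and that the coupling has succeeded up to
time $n$. If $d$ is small, an induction shows the following on $S_n$. The paths
are $\eta_0$-close during $[0,n]$. Their transverse distance at time $n$ is at
most $\delta_n$. For $n\ge1$, their distance at time $n$ is at most
$\delta_{n-1}^\beta$.

Hence the probability that, for some $n$, the event $S_n$ holds and the coupling
fails on $[n,n+1]$ is at most $Cd^\beta+C\sum_n\delta_n^{\beta^2}$. This is less
than $\eps/2$ for small $d$. If $\gamma$ is typical and all the $S_n$ hold, then
$\gamma'$ stays $\eta_0$-close to $\gamma$ and is asymptotic to it. So it has the
same limit distribution, and the same holonomy on a small ball. It is therefore
typical.
\end{proof}

\subsection{Proof of Theorem~\ref{t:A}}

The contraction property is Lemma~\ref{l:typical}.

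\subsubsection{Attraction}
Since $E$ is shift invariant, $D^tp=p$, so $p$ is leafwise harmonic. It is lower
semicontinuous by Proposition~\ref{p:similar}. Thus $O$ is open, and it is
saturated by the maximum principle. A leaf of $O$ contains a typical path, so
its closure contains $\supp\mu$. Conversely, a leaf whose closure contains
$\supp\mu$ meets $O$, since $\mu(O)=1$. If $\mu'\ne\mu$ is ergodic, then
$\overline{\mu'}$-almost every path equidistributes towards $\mu'$, so
$\mu'(O)=0$.

In a countable basis of open sets, choose $U\subset O$ with $\mu(U)>0$. No other
ergodic harmonic measure charges $U$. This proves countability.

\subsubsection{Diffusion}
As in~\cite{Ka,DK}, we use the zero-two law: for each $s$,
\begin{equation}\label{eq:zerotwo}
\|D^{t+s}-D^t\|_{L^\infty\to L^\infty}\longrightarrow0\quad\text{as }t\to\infty.
\end{equation}
A proof is recalled in the Appendix. We may assume that $\int f\,d\mu=0$ and
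$|f|\le1$. By~\eqref{eq:zerotwo} and the mean ergodic theorem, $D^tf\to0$ in
$L^1(\mu)$.

Take $x_0\in\supp\mu$ with $p(x_0)=1$, and $\eps>0$. By
Proposition~\ref{p:similar}, on a closed neighborhood $V$ of $x_0$ we have
$p\ge1-\eps$ and $\limsup_t|D^tf-D^tf(x_0)|\le2\eps$. Integrating over $V$ gives
$\limsup_t|D^tf(x_0)|\le2\eps$. So the functions
$v_t(y)=\E_y[f(\gamma(t))\mathbf 1_E]$ satisfy $\limsup_t|v_t|\le5\eps$ on $V$.
The hitting time $\tau$ of $V$ is finite on $E$. By the strong Markov property,
for every $x$,
\[
v_t(x)=\E_x\bigl[\mathbf 1_{\tau\le t}\,v_{t-\tau}(\gamma(\tau))\bigr]+o(1).
\]
Hence $\limsup_t|v_t(x)|\le5\eps$, and $\eps$ is arbitrary. \qed

\section{Non-negative Lyapunov exponents}\label{s:nonneg}

\subsection{The entropy inequality: proof of Theorem~\ref{t:B}}

In this paragraph expectations are taken with respect to $\bmu$. Fix $n\ge1$,
and write $h=h_n$, $N=N_n$, $z=z(\gamma(0))$ and $z'=z(\gamma(n))$. Let $J$ be
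the Jacobian of $h$ at $z$ with respect to $\nu$. We have
$\Delta\log H_i=-|\nabla\log H_i|^2$. It\^o's formula, applied on each step,
shows that
\[
\log J+\log H_{i(\gamma(n))}(\gamma(n))-\log H_{i(\gamma(0))}(\gamma(0))
+\int_0^n|\nabla\log H|^2(\gamma(s))\,ds
\]
has mean zero. By stationarity,
\begin{equation}\label{eq:entropy}
\E\log J=-n\,\ent(\mu).
\end{equation}

For $s\in\R$ put $\varphi_s(\zeta)=-\log\nu(B(\zeta,e^{-s}))$. This is
non-negative, and non-decreasing in $s$. Divide $\R^q$ into equal cubes of
diameter $e^{-s-2}$. If $\zeta$ lies in a cube $Q$, then $B(\zeta,e^{-s-1})$
contains $Q$, and $B(\zeta,e^{-s})$ lies in the union $Q^*$ of a bounded number
of cubes around $Q$. Therefore, for all $s$,
\begin{equation}\label{eq:doubling}
\int e^{\varphi_{s+1}-\varphi_s}\,d\nu\le\sum_Q\nu(Q^*)\le C .
\end{equation}
Counting the cubes also gives $\int e^{\varphi_s}d\nu\le Ce^{qs}$ for $s\ge0$.
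The common law of $z$ and $z'$ is at most $C\nu$. By Jensen's inequality,
\begin{equation}\label{eq:dim}
\E\varphi_s(z)\le qs+C\qquad(s\ge0).
\end{equation}

\begin{lemma}\label{l:L2}
For every constant $K$, the random variables
\[
\sup_{|r|\le KN}|\varphi_{s+r}(z')-\varphi_s(z')|
\qquad\text{and}\qquad\varphi_s(z')-\varphi_s(z)
\]
are bounded in $L^2(\bmu)$, uniformly in $s\ge s_0:=-\log\delta_0$.
\end{lemma}

\begin{proof}
The first one is at most
$\sum_{k\in\mathbb Z}\mathbf 1_{|k|\le KN+1}(\varphi_{s+k+1}-\varphi_{s+k})(z')$.
By~\eqref{eq:doubling} the increments are bounded in $L^4$. So the $L^2$ norm of
the sum is at most $C\sum_k\bmu(KN+1\ge|k|)^{1/4}$, which is finite
by~\eqref{eq:moments}. The same bound holds with $z$ in place of $z'$.

The map $h$ sends $B(z,\Lambda^{-N}e^{-s})$ into $B(z',e^{-s})$.
By~\eqref{eq:jac}, $\varphi_s(z')\le\varphi_{s+N\log\Lambda}(z)+CN$. Using
$h^{-1}$ we get the same inequality with $z$ and $z'$ exchanged. The second
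bound thus follows from the first.
\end{proof}

Put $c=\log\|(Dh)^{-1}\|+1$, so that $|c|\le CN$. For large $s$, the image
$h(B(z,e^{-s}))$ contains $B(z',e^{-s-c})$. There are countably many possible
maps $h$. So Besicovitch's differentiation theorem gives, almost surely,
$\nu(h(B(z,r)))/\nu(B(z,r))\to J$ as $r\to0$. Hence
\[
\liminf_{s\to\infty}\bigl(\varphi_{s+c}(z')-\varphi_s(z)\bigr)\ge-\log J .
\]
These variables are uniformly integrable by Lemma~\ref{l:L2}, and
$\E\varphi_s(z)=\E\varphi_s(z')$. Fatou's lemma and~\eqref{eq:entropy} yield
\begin{equation}\label{eq:fatou}
\liminf_{s\to\infty}\E\bigl[\varphi_{s+c}(z')-\varphi_s(z')\bigr]\ge n\,\ent(\mu).
\end{equation}
We now average over the scales. Whatever the sign of $c$,
\[
\int_{s_0}^S(\varphi_{s+c}-\varphi_s)(z')\,ds
=\int_0^c(\varphi_{S+r}-\varphi_{s_0+r})(z')\,dr=c\,\varphi_S(z')+R_S,
\]
and $R_S$ is bounded in $L^1$ by Lemma~\ref{l:L2}.

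By~\eqref{eq:doubling}, the functions $x\mapsto\varphi_S(z(x))/S$ are bounded in
$L^2(\mu)$ for $S\ge1$. Let $\mathfrak d$ be a weak limit point as
$S\to\infty$. Lemma~\ref{l:L2} gives
$\mathfrak d(\gamma(n))=\mathfrak d(\gamma(0))$ almost surely. By ergodicity
$\mathfrak d$ is constant, and $0\le\mathfrak d\le q$ by~\eqref{eq:dim}.
Averaging~\eqref{eq:fatou}, we obtain
\[
n\,\ent(\mu)\le\mathfrak d\,\E c
\le q\max\bigl(0,\E\log\|(Dh_n)^{-1}\|+1\bigr).
\]
It remains to divide by $n$ and to let $n\to\infty$. \qed

\subsection{Proof of the Main Theorem}

Countability and the attraction property are contained in Theorem~\ref{t:A}.

\subsubsection{Classification}
Let $\mu$ be ergodic and not contracting. It is not a saddle, so
$\lambda^-\ge0$, and $\mu$ is totally invariant by Theorem~\ref{t:B}. The
classification follows by ergodic decomposition.

Conversely, if $\mu$ is totally invariant, then $D^t$ is self-adjoint in
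$L^2(\mu)$ and the stationary process is reversible. Reversing a path inverts
its holonomy, so $\lambda^+=-\lambda^-$ when $\mu$ is ergodic. Thus $\mu$ is not
contracting. As it is not a saddle, $\lambda^+=\lambda^-=0$.

\subsubsection{Contraction and distribution}
We use a law of large numbers valid from every starting point. Let $\Psi$ be a
function of $\gamma|_{[0,k]}$ with $\sup_x\E_x\Psi^2<\infty$. Then, $W_x$-almost
surely,
\begin{equation}\label{eq:lln}
\int_0^t\bigl(\Psi(\sigma_s\gamma)-\E_{\gamma(s)}\Psi\bigr)\,ds=o(t).
\end{equation}
Indeed, the integrals over $[l,l+1]$, for $l$ in a fixed class modulo $k+1$, are
martingale differences bounded in $L^2$. Take $\Psi=f(\gamma(r))$, with $r$
rational and $f$ in a countable dense subset of $C^0(M)$. We see that, almost
surely, all the limit points of $m_t(\gamma)$ are harmonic.

Consider the paths that are typical for no $\mu_j$. By L\'evy's zero-one law,
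almost all of them satisfy $p_j(\gamma(t))\to0$ for every $j$. A limit point $m$
of $m_t(\gamma)$ then gives no mass to the open set $\{p_j>1/2\}$, which has
full $\mu_j$-measure. By the classification, $m$ is totally invariant.

To estimate the derivative, measure it with a continuous metric on the normal
bundle; this changes norms by a bounded factor. Put $\ell_t=\log\|Dh_t\|$ and
$a_k(x)=\E_x\ell_k$. The function $a_k$ is continuous, by
Lemma~\ref{l:coupling} and~\eqref{eq:moments}. Cut $[0,t]$ at the times
$s,s+k,s+2k,\dots$, use subadditivity, and average over $s\in[0,k]$. This gives
\begin{equation}\label{eq:sub}
\ell_t(\gamma)\le\frac1k\int_0^t\ell_k(\sigma_s\gamma)\,ds+e_t ,
\end{equation}
where $e_t$ is bounded by a constant times the number of steps meeting $[0,k]$
or $[t-k,t+k]$. By~\eqref{eq:moments}, $e_t$ has bounded expectation and is
almost surely $o(t)$. So, by~\eqref{eq:lln},
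\[
\limsup_{t\to\infty}\frac{\ell_t}t\le\max_m\frac1k\int a_k\,dm ,
\]
where $m$ runs over the compact set of limit points of $m_t(\gamma)$. Along
$k=2^l$, the continuous functions $m\mapsto\frac1k\int a_k\,dm$ decrease to the
mean of $\lambda^+$ over the ergodic components of $m$, which is $0$. By Dini's
theorem, $\limsup\ell_t/t\le0$. The same argument applies to
$\log\|(Dh_t)^{-1}\|$. The sum of the two logarithms is non-negative, so the
path is neutral.

\subsubsection{Diffusion}
By~\eqref{eq:zerotwo}, a limit point of the law of $\gamma(t)$ is harmonic. By
Theorem~\ref{t:A}, the typical paths contribute $\sum_jp_j(x)\mu_j$ to it. The
contribution $m$ of the other paths is therefore invariant under $D^t$. As
above, $m\{p_j>1/2\}=0$ for all $j$, so $m$ is totally invariant.

\subsubsection{Speed}
No path in $Y$ is neutral, so $\sum_jp_j=1$ on $Y$, and finitely many $O_i$
cover $Y$. If $O_j$ meets $Y$, then $\supp\mu_j\subset Y$, so $\mu_j$ charges one
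of these $O_i$ and $j=i$. Thus finitely many $O_j$ meet $Y$. The $p_j$ are lower
semicontinuous with sum $1$, hence continuous on $Y$. For these indices $p_j=1$
on $\supp\mu_j$, so every leaf of $\supp\mu_j$ is dense in it. Conversely, a
minimal subset of $Y$ carries an ergodic harmonic measure, which must be some
$\mu_j$. Finally, for $f$ continuous on $Y$, the diffusion $D^tf$ converges
pointwise on $Y$ to
\[
\Pi f:=\sum_jp_j\int f\,d\mu_j .
\]

We claim that $\max_Ya_n<0$ for some $n$. Otherwise, choose $x_n\in Y$ with
$a_n(x_n)\ge0$, and a limit point $m$ of the measures $\E_{x_n}m_n(\gamma)$. It
is harmonic and carried by $Y$. By~\eqref{eq:sub}, $\int a_k\,dm\ge0$ for all
$k$. This is impossible, since $m$ is a finite combination of contracting
measures. By subadditivity, we may replace $n$ by a multiple and assume that
$\E_x\log\|Dh_n\|\le-2$ on $Y$, for the Euclidean norms of the boxes.
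By~\eqref{eq:Adelta}, $\E_x\log A_\delta\le-1$ for all small $\delta$.
By~\eqref{eq:moments} we can then fix $\kappa\in(0,\beta^n]$ such that
\[
\E_xA_\delta^\kappa\le1-\kappa+C\kappa^2=:\vartheta<1
\qquad(x\in Y,\ \delta\text{ small}).
\]

We now prove an inequality of Doeblin--Fortet type, following the scheme
of~\cite{LP}. For a function $f$ on $Y$, let $\Lip_\F f$ be its Lipschitz
constant along the leaves. Let $[f]$ be the supremum of
$|f(x)-f(y)|/\delta^\kappa$ over the pairs $x,y\in Y$ such that $y=(b(x),z')$ in
the box $i(x)$, with $0<\delta=|z'-z(x)|\le r_0$. Put
\[
\|f\|_*=\|f\|_\infty+\Lip_\F f+[f].
\]
Up to constants, this norm lies between the $\kappa$-H\"older norm and the
Lipschitz norm.

Take such a pair with $\delta$ small, and couple the paths on $[0,n]$. Outside
an event of probability $C\delta^{\beta^n}$, they stay
$C\delta^{\beta^n}$-close. Their transverse distance at time $n$ is then at most
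$A_\delta\delta$. Hence
\[
|D^nf(x)-D^nf(y)|\le\vartheta[f]\delta^\kappa
+C(\|f\|_\infty+\Lip_\F f)\,\delta^{\beta^n}.
\]
For the other values of $\delta$ this is trivially true, with a larger $C$.
Moreover $\Lip_\F D^nf\le C\|f\|_\infty$, by the gradient
estimate~\eqref{eq:gradient}. Iterating, we get
\begin{equation}\label{eq:DF}
\|D^{ln}f\|_*\le C\vartheta^l\|f\|_*+C\|f\|_\infty\qquad(l\ge1).
\end{equation}
In the limit, $\|\Pi f\|_*\le C\|f\|_\infty$. Applying this to a Lipschitz
function equal to $1$ on one minimal set and to $0$ on the others, we see that
the $p_j$ are H\"older on $Y$.

Let $\mathcal B=\{f:\|f\|_*\le1,\ \Pi f=0\}$. For $f\in\mathcal B$, the sequence
$D^{ln}f$ is equicontinuous by~\eqref{eq:DF} and tends to $0$ pointwise, hence
uniformly. Since $\mathcal B$ is relatively compact in $C^0(Y)$, the convergence
is uniform in $f\in\mathcal B$. Applying~\eqref{eq:DF} to $D^{ln}f$, we find $l$
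such that $D^{2ln}\mathcal B\subset\frac12\mathcal B$. As
$D^tf-\Pi f=D^t(f-\Pi f)$, the exponential bound follows. \qed

\section{Compact leaves}\label{s:compact}

In this section all the data are smooth. Near a compact leaf we construct a
coordinate which sends the leaf to infinity, and in which the Brownian motion is
almost a martingale. This rules out a stationary probability there.

\subsection{Almost harmonic coordinates}

\begin{lemma}\label{l:escape}
Let $L$ be a compact leaf. Suppose that, on the complement of $L$ in a
neighborhood of $L$, there is a smooth map $w$ to a Euclidean space, defined up
to locally constant linear isometries, such that, with $u=|w|$:
\begin{enumerate}
\item $u\to\infty$ at $L$, the leafwise gradient $\nabla w$ is bounded, and
$\Delta w=o(1/u)$;
\item $|\nabla w|$ is bounded away from $0$ near some point of $L$;
\item for some neighborhood $V$ of $L$, each point of $V\setminus L$ is joined to
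$\{u\ge n\}$ by a leafwise path of length at most $Cn$, for all $n\ge1$.
\end{enumerate}
Then $\mu(V\setminus L)=0$ for every harmonic measure $\mu$.
\end{lemma}

\begin{proof}
Suppose that $\mu(V\setminus L)>0$. The paths in (3) give at most $e^{Cn}$
compositions of $O(n)$ elementary maps. By~\eqref{eq:jac}, there is $C_0$ such
that
\begin{equation}\label{eq:lower}
\mu\{u\ge n\}\ge e^{-C_0n}\quad\text{for large }n.
\end{equation}

Fix $a>C_0+1$, and let $T>R$ be large. Choose $\Phi$ with
\[
\Phi'(u)=e^{au}\ \text{ for }u\le T,\qquad
\Phi'(u)=e^{aT}(u/T)^{1/2}\ \text{ for }u\ge T,
\]
and put $\psi=\Phi'(u)/u$. For $u\ge1$ we have $\Phi''\ge\psi/2$, and $\log\psi$
is an $(a+1)$-Lipschitz function of $u$. The eigenvalues of the Hessian of
$\Phi(|\cdot|)$ are among $\Phi''$ and $\psi$. Hence
\[
\Delta\Phi(u)\ge\psi\,\bigl(\tfrac12|\nabla w|^2-u|\Delta w|\bigr).
\]
Multiply $\Phi(u)$ by a cut-off which rises from $0$ to $1$ on $[R-1,R]$ and
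returns to $0$ on $[S,2S]$. The Laplacian of the product has zero integral. On
$\{S\le u\le2S\}$ it is $O(S^{-1/2})$, because $\Phi=O(u^{3/2})$ and
$\Delta u=O(1/u)$. Letting $S\to\infty$, we get
\begin{equation}\label{eq:flux}
\int_{u\ge R}\psi\,\bigl(\tfrac12|\nabla w|^2-u|\Delta w|\bigr)\,d\mu\le C(a,R),
\end{equation}
with a bound independent of $T$.

Each of the finitely many plaques of $L$ is joined to the point given by (2)
through a fixed chain of boxes. On nearby leaves, $u$ varies by at most a
constant $C_1$ along these chains. So~\eqref{eq:jac} gives $c>0$, independent of
the large numbers $R$ and $T$, such that
\[
\int_{u\ge R}\psi|\nabla w|^2\,d\mu\ge c\int_{u\ge R+C_1}\psi\,d\mu .
\]
Fix $R$ such that $u|\Delta w|\le c/4$ on $\{u\ge R\}$. Then~\eqref{eq:flux}
bounds $\int_{u\ge R+C_1}\psi\,d\mu$ independently of $T$. Letting $T\to\infty$,
we find that $e^{au}/u$ is integrable near $L$. This
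contradicts~\eqref{eq:lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:C}}\label{ss:C}

If $\F$ is not transversely M\"obius, then $q=2$. After passing to a double
cover and to isothermal coordinates, we may then assume that the holonomy is
holomorphic. Let $G$ be the holonomy group of $L$. It is a finitely generated
group of germs at $0\in\R^q$, whose derivatives at $0$ are similarities. Along
$L$ we choose transverse coordinates $z_i$, vanishing on $L$, whose transition
germs belong to $G$. We denote by $b$ the projection of a tubular neighborhood
onto $L$. Consider the following cases.
\begin{itemize}
\item[(a)] Some element of $G$ has a contracting derivative.
\item[(b)] $G$ is M\"obius, and the inversion $\iota(z)=z/|z|^2$ conjugates it to
a group of isometries of $\R^q$ without fixed point.
\item[(c)] $G$ is holomorphic, its derivatives are rotations, and it contains a
non-trivial germ tangent to the identity.
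\end{itemize}

Suppose that none of them occurs. A M\"obius group $G$ is then conjugate to a
subgroup of $O(q)$. A holomorphic group $G$ embeds in the circle by its
derivative. Either it is finite, hence linearizable, or it contains a germ whose
derivative is an irrational rotation. This germ is linearizable because $L$ is
not of Cremer type, and the germs commuting with it become linear as well. In
all these situations the transitions can be taken to be linear isometries, and
$\{|z|<\eps\}$ is a saturated Riemannian neighborhood of $L$.

In each of the three cases we now verify the hypotheses of
Lemma~\ref{l:escape}.

\subsubsection{Case \textup{(a)}}
Let $a_{ji}$ be the ratio of the derivative at $0$ of the transition from $z_i$
to $z_j$. The cocycle $\log a_{ji}$ is non-zero in $H^1(L,\R)$. By Hodge theory,
$\log a_{ji}=\phi_j-\phi_i$, where the $\phi_i$ are local primitives of a
non-zero harmonic form $\alpha$ on $L$. The functions $\phi_i(b)-\log|z_i|$
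differ from each other by plaquewise constants of size $O(|z|)$. Glue them by a
partition of unity on $L$. The resulting function $w$ has leafwise differential
$\alpha+O(|z|)$, and $\Delta w=O(|z|)$. This gives (1) and (2). Turning
repeatedly around a loop with contracting holonomy gives~(3).

\subsubsection{Cases \textup{(b)} and \textup{(c)}: the coordinate}
In case (b) put $k=1$. In case (c), let $k\ge1$ be the least integer such that
$G$ contains a germ $z+cz^{k+1}+\cdots$ with $c\ne0$, and put
$\iota(z)=z^{-k}$. The group of $k$-jets of $G$ then embeds in the circle. As
above it is linearizable, since there is no obstruction at a finite order for an
irrational rotation. So in both cases we may assume that
\[
z_j=A_{ji}z_i+O(|z|^{k+1}),\qquad
\iota(z_j)=\hat A_{ji}\,\iota(z_i)+c_{ji}+O(|z|),
\]
where $A_{ji}$ and $\hat A_{ji}=\iota A_{ji}\iota^{-1}$ are orthogonal. The
$\hat A_{ji}$ define a flat orthogonal bundle $\mathcal E$ over $L$, and the
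$c_{ji}$ define a class in $H^1(L,\mathcal E)$. This class is non-zero: in case
(b) because there is no fixed point, and in case (c) because the germ above
gives a non-zero translation. Choose local harmonic maps $\phi_i$ on $L$ with
$\phi_j=\hat A_{ji}\phi_i-c_{ji}$. Then $\alpha=d\phi_i$ is a non-zero harmonic
form with values in $\mathcal E$.

The equation $\iota(y_i)=\iota(z_i)+\phi_i(b)$ defines smooth functions
$y_i=z_i+O(|z|^{k+1})$, and $y_j=A_{ji}y_i+O(|z|^{k+2})$. Gluing them, we get
coordinates $(b,y)$ which identify a neighborhood of $L$ with a neighborhood of
the zero section in the flat bundle defined by the $A_{ji}$. If $d_\F$ denotes
the leafwise differential, then
\[
\xi:=d_\F y=O(|y|^{k+1}),\qquad d_\F\,\iota(y)=\alpha+O(|y|).
\]

We correct $\iota(y)$, as one does in homogenization. Let $\mathcal P_m$ be the
space of $\mathcal E$-valued functions which are smooth in $b$, homogeneous of
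degree $m$ in $y$, and polynomial on the sphere $|y|=1$. Each of them is a
section of a flat orthogonal bundle of finite rank over $L$. We look for
\[
w=\iota(y)+\chi_1+\dots+\chi_k,\qquad\chi_m\in\mathcal P_m .
\]
Let $\rho=1+O(|y|)$ be the density of the leafwise volume with respect to that
of $L$. View $X=\rho\nabla w$ as an $\mathcal E$-valued vector field on $L$
depending on $y$. Then
\[
\rho\,\Delta w=\dive_LX+\sum_l\xi_l\cdot\partial_yX^l .
\]
Taylor's formula for $\xi$ and $g$ gives an expansion
$X=\alpha^\sharp+X_1+X_2+\cdots$, where $X_m$ has its components in
$\mathcal P_m$. It may be differentiated term by term. Since $\alpha$ does not
depend on $y$, the derivative $\partial_yX$ is bounded, and the last sum is
$O(|y|^{k+1})$. Also $\dive_L\alpha^\sharp=0$.

For $m\le k$ we have $X_m=\nabla_L\chi_m+Z_m$, where $Z_m$ depends only on
$\chi_1,\dots,\chi_{m-1}$. The section $\dive_LZ_m$ is orthogonal to the
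parallel sections. So we can solve $\Delta_L\chi_m=-\dive_LZ_m$ in
$\mathcal P_m$, successively for $m=1,\dots,k$. We obtain
$\Delta w=O(|y|^{k+1})$, while $u=|z|^{-k}+O(1)$ and
$d_\F w=\alpha+O(|y|)$. This proves (1) and (2).

\subsubsection{Cases \textup{(b)} and \textup{(c)}: linear escape}
In case (c), the chosen germ acts on $\iota(z)$ as a non-zero translation, up to
an error $O(|z|)$. Property (3) follows by iterating this germ or its inverse,
as in the Leau--Fatou flower theorem.

In case (b), view $G$ as a group of isometries of $\R^q$. Let $P$ be a minimal
invariant affine subspace. It has positive dimension, and we put the origin in
it. The closed convex hull of the orbit of $0$ is the product of a linear space
$P'$ by a convex set containing no line. The isometries of such a convex set
have a common fixed point. So $G$ preserves a translate of $P'$, and $P'=P$.

By compactness, there is a finite set $G_0\subset G$ such that every unit vector
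$e\in P$ satisfies $\langle f^{-1}(0),e\rangle<-1$ for some $f\in G_0$. Write a
point as $v+v'$, with $v=|v|e\in P$ and $v'\perp P$. The corresponding $f$
preserves $|v'|$, and
\[
|f(v)|=|v-f^{-1}(0)|\ge|v|+1 .
\]
Repeating this gives (3). The first part of Theorem~\ref{t:C} is proved.

\subsubsection{Finiteness}
Let $Y$ be the closure of $\bigcup_j\supp\mu_j$. No $\mu_j$ charges a compact
leaf, or a saturated Riemannian neighborhood of one, because the exponents
vanish there. By the first part and the hypothesis, no minimal subset of $Y$
carries an invariant measure. By the Main Theorem, a minimal set without
invariant measure is of the form $\supp\mu_i$, and it lies in $O_i$.

Every leaf of $Y$ has such a set in its closure, so the corresponding $O_i$ cover
$Y$. Extract a finite cover. Each $\mu_j$ charges one of its members $O_i$, and
then $j=i$. \qed

\subsection{Codimension at least three}

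We now prove Corollary~\ref{c:three}. This is the only place where we use the
following theorem of Zhukova~\cite{Zh}. \emph{A smooth non-Riemannian
transversely conformal foliation of codimension $q\ge3$ of a closed manifold is
transversely M\"obius. It has finitely many minimal sets, and each of them is the
closure of a leaf whose holonomy group is essential, that is, not relatively
compact in the M\"obius group.}

If $\F$ is Riemannian, all the exponents vanish and Theorem~\ref{t:B} applies.
Otherwise, let $\mathcal M$ be a minimal set that carries a transversely
invariant measure, and let $L\subset\mathcal M$ be a leaf with essential
holonomy group. This group is of type (a) or (b). In both cases, a small ball
around any point $z\ne0$ close to $0$ has infinitely many disjoint holonomy
images near $0$. In case (b) this is the linear escape above, whose proof did
not use finite generation. So the invariant measure vanishes on a punctured
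neighborhood of $0$. Its support is $\mathcal M$, hence $L$ is open in
$\mathcal M$ and $L=\mathcal M$ is a compact leaf. By \S\ref{ss:C}, it satisfies
the second alternative of Theorem~\ref{t:C}.

Now let $\mu$ be any ergodic harmonic measure, and let
$\mathcal M\subset\supp\mu$ be a minimal set. If $\mathcal M$ carries an
invariant measure, what precedes gives $\mu(\mathcal M)>0$. So $\mu$ is the
normalized volume of this compact leaf. Otherwise
$\mathcal M=\supp\mu_j\subset O_j$ for some $j$, and $\mu=\mu_j$. In both cases
$\supp\mu=\mathcal M$, and $\mu$ is determined by $\mathcal M$. Since every
minimal set carries a harmonic measure, the corollary follows. \qed

\section{Appendix: Technical proofs}

The leaves are complete and have uniformly bounded geometry. We use two
consequences of the lower bound on their Ricci curvature. The first is the
gradient estimate~\cite[\S4.7]{BGL}
\begin{equation}\label{eq:gradient}
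|\nabla D^sf|\le Cs^{-1/2}\|f\|_\infty\qquad(0<s\le1).
\end{equation}
The second is the parabolic Harnack inequality of Li and Yau~\cite{LY}. It gives
$c\in(0,1)$ such that $D^2f\ge cD^{1+s}f$ for $f\ge0$ and $s\in[0,1]$.

\subsection{The number of steps}

In a box, the coordinate $z$ of a Brownian path is constant, and $b$ solves
\begin{equation}\label{eq:sde}
db=\Sigma(b,z)\,d\omega+v(b,z)\,ds,\qquad\Sigma=(2g^{-1})^{1/2},
\end{equation}
where $\omega$ is a standard Wiener process. The coefficients are bounded,
Lipschitz in $b$ and $\theta$-H\"older in $z$. By Doob's inequality, the
probability that $b$ moves by $r\le r_0$ before time $s\le1$ is at most
$Cs/r^2$. So the time $\tau$ needed to move by $r_0$ satisfies
$\E e^{-a\tau}\le C/a$ for all $a>0$. The strong Markov property gives
$W_x(N_1>k+1)\le e^a(C/a)^k$. Since $a$ is arbitrary, \eqref{eq:moments}
follows.

\subsection{Proof of Lemma~\ref{l:coupling}}

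If $d$ is not small, take independent paths. Otherwise let $y'$ be the point of
the plaque of $y$, in the box $i(x)$, whose leafwise coordinate is $b(x)$. We
couple $W_x$ with $W_{y'}$, then $W_{y'}$ with $W_y$, and glue the two couplings
along their common marginal.

\subsubsection{From $x$ to $y'$}
If $\delta=0$, take equal paths. Otherwise, during each step of $\gamma$, drive
both paths by the same noise in the equation~\eqref{eq:sde} of the current box.
Put
\[
\varrho=|b-b'|+|z-z'|^\theta ,
\]
computed in that box; its initial value is $\varrho_0=\delta^\theta$. Stop at the
first time $\tau^*$ when $\varrho\ge\varrho_0^{1/2}$, and let the paths run
independently afterwards. Up to that time, both lie in the current box.

A change of box multiplies $\varrho$ by at most a constant. During a step,
Doob's and Gronwall's inequalities bound the conditional expectation of
$\sup\varrho^2$ by a constant times the initial value of $\varrho^2$. So there
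is $A>1$ such that, for all $k$,
\[
\E\sup_{s\le\tau_k\wedge\tau^*}\varrho^2\le A^k\varrho_0^2 .
\]
Hence the probability that $\tau^*\le1$ is at most $W_x(N_1>k)+A^k\varrho_0$.
Take $k=\lfloor\log(1/\varrho_0)/(2\log A)\rfloor$. By~\eqref{eq:moments}, this
probability is at most $C\delta^{\beta_1}$ for some $\beta_1>0$. On the
complementary event, the paths are $C\delta^{\theta/2}$-close during $[0,1]$.

\subsubsection{From $y'$ to $y$}
These two points are at leafwise distance at most $Cd$.
By~\eqref{eq:gradient}, the laws of the two paths at time $d$ are
$Cd^{1/2}$-close in total variation. Couple these positions maximally, and fill
in $[0,d]$ with the conditional laws. If the positions coincide, let the paths
continue together; otherwise let them continue independently. Except with
probability $Cd^{1/2}$, the paths stay within $Cd^{1/4}$ of their starting points
during $[0,d]$, and are equal afterwards.

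\medskip

Altogether, except with probability $C(d^{1/2}+\delta^{\beta_1})$, the paths
issued from $x$ and $y$ are $C(d^{1/4}+\delta^{\theta/2})$-close during $[0,1]$,
and $C\delta^{\theta/2}$-close at time $1$. Any positive
$\beta<\min(1/4,\theta/2,\beta_1)$ is suitable. All the constructions are Borel
in $(x,y)$. \qed

\subsection{The zero-two law}

It is enough to prove~\eqref{eq:zerotwo} for $s\in[0,1]$. Put
$P=\frac12(I+D^s)$. By the Harnack inequality, $D^2=cD^1P+(1-c)Q$, where $Q$ is a
Markov operator commuting with the semigroup. The binomial formula gives
$\|P^k(I-D^s)\|\le C(k+1)^{-1/2}$. Therefore
\[
\|D^{2n}(I-D^s)\|\le C\sum_{k=0}^n\binom nkc^k(1-c)^{n-k}(k+1)^{-1/2}
\longrightarrow0 .
\]
Since $\|D^t(I-D^s)\|$ does not increase with $t$, this
proves~\eqref{eq:zerotwo}. \qed

\begin{thebibliography}{BRH}

\bibitem[AV]{AV} {\sc A. Avila \& M. Viana.} Extremal Lyapunov exponents: an
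invariance principle and applications. {\em Invent. Math.} {\bf 181} (2010),
115--189.

\bibitem[BGL]{BGL} {\sc D. Bakry, I. Gentil \& M. Ledoux.} {\em Analysis and
geometry of Markov diffusion operators.} Springer, 2014.

\bibitem[BM]{BM} {\sc P. G. Barrientos \& D. Malicet.} Mostly contracting random
maps. arXiv:2412.03729.

\bibitem[Ba]{Ba} {\sc P. H. Baxendale.} Lyapunov exponents and relative entropy
for a stochastic flow of diffeomorphisms. {\em Probab. Theory Related Fields}
{\bf 81} (1989), 521--554.

\bibitem[BRH]{BRH} {\sc A. Brown \& F. Rodriguez Hertz.} Entropy formula for
Furstenberg entropy: invariance principle and exact dimensionality of
contracting stationary measures. arXiv:2611.41798.

\bibitem[Ca]{Ca} {\sc A. Candel.} The harmonic measures of Lucy Garnett.
{\em Adv. Math.} {\bf 176} (2003), 187--247.

\bibitem[Cr]{Cr} {\sc H. Crauel.} Extremal exponents of random dynamical systems
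do not vanish. {\em J. Dynam. Differential Equations} {\bf 2} (1990), 245--291.

\bibitem[DDK]{DDK} {\sc B. Deroin, C. Dupont \& V. Kleptsyn.} The dimension of
harmonic currents on foliated complex surfaces. arXiv:2503.09152.

\bibitem[DK]{DK} {\sc B. Deroin \& V. Kleptsyn.} Random conformal dynamical
systems. {\em Geom. Funct. Anal.} {\bf 17} (2007), 1043--1105;
arXiv:math/0506204.

\bibitem[DV]{DV} {\sc B. Deroin \& C. Vernicos.} Feuilletage de Hirsch, mesures
harmoniques et $g$-mesures. arXiv:1103.0177.

\bibitem[DS]{DS} {\sc T.-C. Dinh \& N. Sibony.} Unique ergodicity for foliations
in $\mathbb P^2$ with an invariant curve. {\em Invent. Math.} {\bf 211} (2018),
1--38.

\bibitem[FFP]{FFP} {\sc S. Fenley, R. Feres \& K. Parwani.} Harmonic functions
on $\R$-covered foliations and group actions on the circle. arXiv:0712.2193.

\bibitem[Fu]{Fu} {\sc H. Furstenberg.} Noncommuting random products.
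{\em Trans. Amer. Math. Soc.} {\bf 108} (1963), 377--428.

\bibitem[Ga]{Ga} {\sc L. Garnett.} Foliations, the ergodic theorem and Brownian
motion. {\em J. Funct. Anal.} {\bf 51} (1983), 285--311.

\bibitem[Gh]{Gh} {\sc \'E. Ghys.} Flots transversalement affines et tissus
feuillet\'es. {\em M\'em. Soc. Math. France} {\bf 46} (1991), 123--150.

\bibitem[Ka]{Ka} {\sc V. A. Kaimanovich.} Brownian motion on foliations:
entropy, invariant measures, mixing. {\em Funct. Anal. Appl.} {\bf 22} (1988),
326--328.

\bibitem[Le]{Le} {\sc F. Ledrappier.} Positivity of the exponent for stationary
sequences of matrices. {\em Lecture Notes in Math.} {\bf 1186} (1986), 56--73.

\bibitem[LJ]{LJ} {\sc Y. Le Jan.} \'Equilibre statistique pour les produits de
diff\'eomorphismes al\'eatoires ind\'ependants. {\em Ann. Inst. H. Poincar\'e}
{\bf 23} (1987), 111--120.

\bibitem[LP]{LP} {\sc \'E. Le Page.} Th\'eor\`emes limites pour les produits de
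matrices al\'eatoires. {\em Lecture Notes in Math.} {\bf 928} (1982), 258--303.

\bibitem[LY]{LY} {\sc P. Li \& S.-T. Yau.} On the parabolic kernel of the
Schr\"odinger operator. {\em Acta Math.} {\bf 156} (1986), 153--201.

\bibitem[Ma]{Ma} {\sc D. Malicet.} Random walks on $\mathrm{Homeo}(S^1)$.
{\em Comm. Math. Phys.} {\bf 356} (2017), 1083--1116.

\bibitem[Zh]{Zh} {\sc N. I. Zhukova.} Attractors and an analog of the
Lichn\'erowicz conjecture for conformal foliations. {\em Siberian Math. J.}
{\bf 52} (2011), 436--450.

\end{thebibliography}
\end{document}
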